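\documentclass{amsart}
\usepackage{amssymb}

\newcommand\GR{\mathcal{G}}
\newcommand\lgg{\mathfrak g}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\pa{\partial}
\newcommand\CI{{\mathcal C}^{\infty}}
\newcommand\CIc{{\mathcal C}^{\infty}_{\mathrm{c}}}
\newcommand\Psm[2]{\psi_{\rm inv}^{#1}(#2)}
\newcommand\ind{\operatorname{ind}}
\newcommand\Td{\operatorname{Td}}
\newcommand\cM{\mathcal M}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cQ{\mathcal Q}
\newcommand\cT{\mathcal T}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Index of invariant families]{A short proof of the index theorem for
families invariant under a bundle of solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nistor's formula for the Chern character of the
index of an elliptic family invariant under a bundle of simply-connected
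solvable Lie groups. The main step compares the indicial family of an
invariant operator with an ordinary elliptic family. The two corresponding
quantizations commute modulo compact operators, so they are given by two
maps from a compact space to a sphere bundle. These maps are nowhere
antipodal, and hence homotopic. The argument uses only principal symbols
and requires no estimates.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\GR \to B$ be a bundle of simply-connected solvable Lie groups, with
bundle of Lie algebras $\lgg$. Suppose that $\GR$ acts freely and properly
on a bundle $Y \to B$, with compact quotient $Z$. An invariant elliptic
family $A$ on $Y$ has an index $\ind_a(A) \in K_0(C^*(\GR))$. Nistor
\cite{N1,N2} identified this group with $K^0(\lgg^*)$ and proved the formula
$$
   Ch(\ind_a(A)) = (-1)^n \pi_*\big(Ch[\sigma_m(A)]\,\cT\big)
   \in H_c^*(\lgg^*),
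$$
which is \cite[Theorem 5]{N1} and Theorem \ref{thm.main} below. Here $n$ is
the fiber dimension of $Z \to B$ and $\cT = \Td(T_{vert}Z \otimes \CC)$.
The statement printed in \cite{N1} describes $n$ and $\cT$ differently. We
explain at the end of the paper why it has to be read as above.

Nistor's proof first deforms $\GR$ to the vector bundle $\lgg$. The Fourier
transform then turns $A$ into a family $\hat A(\tau)$, $\tau \in \lgg^*$, of
operators on the fibers of $Z$. The difficulty is that the Atiyah--Singer
theorem does not compute the index of this family: $\hat A(\tau)$ is
invertible for large $\tau$, but the principal symbols of the individual
operators $\hat A(\tau)$ do not record this. In \cite{N1} the difficulty is
overcome in three steps, Theorems 2, 3, and 4 of that paper. They consist of
a relative version of the Atiyah--Singer theorem, a nonlinear deformation of
complete symbols with estimates uniform in $\tau$, and an interpolation
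between two algebras of operators that compares two notions of index. The
published version \cite{N2} follows the same plan.

We replace the deformation of symbols and the interpolation by the following
remark. A function on the cosphere bundle $S = (S^*_{vert}Y)/\GR$ can be
quantized as an indicial family. It can also be quantized as an ordinary
family that consists of multiplication operators for large $\tau$. This
gives two morphisms $\alpha$ and $\beta$ from $C(S)$ to the same Calkin
algebra. Their ranges commute, so they are induced by two maps from a
compact space to $S$. The inner product of these maps is a sum of two
positive elements, and therefore linear interpolation is a homotopy from
$\alpha$ to $\beta$. The index defined by $\beta$ is computed by the
Atiyah--Singer theorem in its original form. We also give a proof of the
isomorphism $K_0(C^*(\GR)) \simeq K^0(\lgg^*)$ that avoids the
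stratification of $B$ used in \cite{N1}.

Besides standard facts about pseudodifferential operators and
$C^*$-algebras, we use two theorems, both of which are also used in
\cite{N1}. They are Connes' Thom isomorphism \cite{ConnesThom} and the
Atiyah--Singer theorem for families over a compact base \cite{AS4}. The
latter is the case $\GR = B$ of the formula. We use none of the lemmas or
theorems of \cite{N1,N2}.

Several ideas below come from earlier work. The deformation of $\GR$ to
$\lgg$, the inductive use of Connes' theorem, and the aim of reaching a
family of multiplication operators at infinity are Nistor's. The passage
from fibers to the whole base in Lemma \ref{lemma.K} is an elementary
$K$-theoretic analogue of a theorem of Dadarlat \cite[Theorem 2.6]{Dadarlat},
and its proof by bisection is a classical device of sheaf cohomology. Our
homotopy is that of the Poincar\'e--Bohl theorem, and positivity modulo
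compact operators is a familiar source of homotopies in Kasparov theory
\cite{Skandalis}. To our knowledge, its use in Theorem \ref{thm.compare} is
new. Operators invariant under $\RR^q$ were treated by Melrose and Nistor
\cite{MN}, and Melrose and Rochon \cite{MR} study such operators inside a
larger, product-type calculus. One could also approach the formula through
the tangent groupoid of $Z$ \cite{ConnesBook}, by combining the description
of the analytic index in \cite{MP} with a double deformation as in
\cite{CK}. Our proof needs neither a larger calculus nor a second
deformation groupoid.

Section \ref{S.Ops} recalls the definition of the index. In Section
\ref{S.Def} we identify the group in which it lies and reduce to the case of
a vector bundle. Section \ref{S.Two} contains the comparison of $\alpha$ and
$\beta$. The index formula is deduced in Section \ref{S.Formula}.

Symbols are always classical, and cohomology has rational coefficients.

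\section{Invariant operators and their index\label{S.Ops}}

Let $B$ be a compact connected manifold and $\GR \to B$ a smooth bundle of
Lie groups. The fibers $\GR_b$ need not be isomorphic to each other.

\vspace*{2mm}\noindent
{\bf Assumption.}\ {\em The groups $\GR_b$ are connected, simply-connected,
and solvable. The bundle $\GR$ acts freely and properly on a fiber bundle
$Y \to B$, and $Z := Y/\GR$ is compact.}
\vspace*{2mm}

The fibers $Z_b$ of $Z \to B$ are closed manifolds of some dimension
$n \ge 0$. The bundle $Y \to Z$ has contractible fibers, so it has a smooth
section. We use one to identify $Y$ with $Z \times_B \GR$. Then
$$
   V := (T^*_{vert}Y)/\GR = T^*_{vert}Z \times_B \lgg^*
$$
is a vector bundle over $Z$, whose points we write as $(z,\xi,\tau)$. We fix
metrics on $T^*_{vert}Z$ and $\lgg^*$ and let $S \subset V$ be the unit
sphere bundle. Functions on $S$ will be extended to $V \smallsetminus 0$ as
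homogeneous functions of degree zero.

Solvable groups are amenable, so the full and reduced $C^*$-algebras of
$\GR$ coincide. Hence, for $F \subset B$ closed, the sequence
\begin{equation}\label{eq.restr}
   0 \to C^*(\GR\vert_{B \smallsetminus F}) \to C^*(\GR) \to
   C^*(\GR\vert_F) \to 0
\end{equation}
is exact. The same is true for the restriction of $\GR$ to any locally
closed subset of $B$; see \cite{LR,Renault}.

Let $\Psm mY$, $m \in \RR$, be the space of smooth invariant families of
operators of order $m$ on the fibers of $Y \to B$ whose kernels have compact
support in $(Y \times_B Y)/\GR$. They act on half-densities. The closure of
$\Psm{-\infty}Y$ in the norm $\sup_b \|A_b\|$ is the algebra $\cK(\cM)$ of
compact operators on the Hilbert $C^*(\GR)$-module
$$
   \cM := L^2(Z/B) \otimes_{C(B)} C^*(\GR),
$$
where $L^2(Z/B)$ is the module of continuous sections of the Hilbert bundle
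with fibers $L^2(Z_b)$. We use the following basic properties of the
calculus \cite{LMN,MP,NWX}. The principal symbol
$\sigma_m : \Psm mY \to \CI(S)$ is onto, has kernel $\Psm{m-1}Y$, and
respects products and adjoints. Operators of order zero belong to the
algebra $\cL(\cM)$ of adjointable operators, and operators of negative order
belong to $\cK(\cM)$.

Let $\cQ := \cL(\cM)/\cK(\cM)$, and write $[T]$ for the class in $\cQ$ of an
operator $T$. The properties above give a unital $*$-morphism
\begin{equation}\label{eq.alpha}
   \alpha : C(S) \to \cQ, \qquad
   \alpha(\sigma_0(A)) = [A] \quad \text{for } A \in \Psm 0Y.
\end{equation}
Here we have used that a unital $*$-morphism from $\CI(S)$ to a
$C^*$-algebra is contractive, because $c^2 - |f|^2$ has a smooth square root
for $c > \sup |f|$. It therefore extends to $C(S)$. Let
$$
   \delta : K_1(\cQ) \to K_0(\cK(\cM)) \simeq K_0(C^*(\GR))
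$$
be the boundary map followed by the Morita isomorphism.

A family $A \in M_N(\Psm mY)$ is {\em elliptic} if $a := \sigma_m(A)$ is
invertible on $S$. Its {\em analytic index} is
\begin{equation}\label{eq.ind}
   \ind_a(A) = \ind_\GR(a) := \delta\,\alpha_*[a] \in K_0(C^*(\GR)),
   \qquad [a] \in K^1(S).
\end{equation}
This agrees with the definition in \cite[Section 2]{N1}. There the boundary
map is applied to the symbol of the bounded transform of $A$, which is
homotopic to $a$.

The constructions of this section also apply to $Y = Z \times_B \GR$ when
$B$ has a boundary, and they do not use the local triviality of $\GR$. They
are compatible with restriction to the boundary of $B$.

\section{Deformation to the abelian case\label{S.Def}}

The {\em adiabatic deformation} of $\GR$ is the family of Lie groups
$$
   \GR_{ad} := \big(\lgg \times \{0\}\big) \cup \big(\GR \times (0,1]\big)
   \longrightarrow B \times [0,1],
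$$
where $\lgg$ is regarded as a bundle of abelian groups; see \cite{NWX}. Its
smooth structure near $t = 0$ is given by the map
$(X,t) \mapsto (\exp(tX),t)$, $(X,0) \mapsto (X,0)$. The same map identifies
its bundle of Lie algebras with $\lgg \times [0,1]$. Restriction to $t=0$
and to $t=1$ gives surjective morphisms
$$
   e_0 : C^*(\GR_{ad}) \to C^*(\lgg) \simeq C_0(\lgg^*), \qquad
   e_1 : C^*(\GR_{ad}) \to C^*(\GR).
$$
The Fourier transform is normalized so that $-i\pa_X$ corresponds to the
function $\tau \mapsto \tau(X)$.

We shall need Connes' Thom isomorphism \cite{ConnesThom}: for every
continuous action of $\RR$ on a $C^*$-algebra $I$, we have
$K_i(I \rtimes \RR) \simeq K_{i+1}(I)$.

\begin{lemma}\label{lemma.K}
The morphisms $e_0$ and $e_1$ induce isomorphisms in $K$-theory.
\end{lemma}

\begin{proof}
By \eqref{eq.restr}, the kernel of $e_0$ is $C_0((0,1]) \otimes C^*(\GR)$,
which is contractible. To treat $e_1$, embed $B$ in some $\RR^k$. For a
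closed set $F \subset \RR^k$, put
$$
   I_F := C^*\big(\GR_{ad}\vert_{(B \cap F) \times [0,1)}\big).
$$
If $F$ is a box (a product of compact intervals) containing $B$, then
$I_F = \ker e_1$. So it is enough to show that $K_*(I_F) = 0$ for every box
$F$. We use induction on the dimension of $F$.

Let $F$ be a point. If it is not in $B$, then $I_F = 0$. Otherwise $I_F$ is
the algebra $I(G) := C^*(G_{ad}\vert_{[0,1)})$ of a single simply-connected
solvable group $G$. If $G$ is trivial, then $I(G) = C_0([0,1))$ is
contractible. If not, $G = H \rtimes \exp(\RR X)$, with $H$ simply-connected
solvable and $\dim H = \dim G - 1$. The section
$r \mapsto (\exp(trX),t)$, which equals $(rX,0)$ at $t=0$, identifies
$G_{ad}$ with $H_{ad} \rtimes \RR$. Thus $I(G) \simeq I(H) \rtimes \RR$, and
Connes' theorem gives $K_*(I(G)) = 0$ by induction on $\dim G$.

Now let $\dim F > 0$. Cut $F$ into two boxes $F_\pm$ by halving its longest
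edge. By \eqref{eq.restr}, $I_F$ is the fibered product of $I_{F_+}$ and
$I_{F_-}$ over their common quotient $I_{F_+ \cap F_-}$. The $K$-theory of
this quotient vanishes by induction, so the Mayer--Vietoris sequence
\cite{Blackadar} gives
$$
   K_*(I_F) \simeq K_*(I_{F_+}) \oplus K_*(I_{F_-}).
$$
A nonzero class in $K_*(I_F)$ therefore remains nonzero on one of the two
halves. Repeating this, we find that it remains nonzero on a decreasing
sequence of boxes $F_j$ that shrink to a point $x$. But
$I_{\{x\}} = \varinjlim I_{F_j}$ by \eqref{eq.restr}, so
$\varinjlim K_*(I_{F_j}) = K_*(I_{\{x\}}) = 0$. This is a contradiction.
\end{proof}

As in \cite{N1}, we identify $K_0(C^*(\GR))$ with $K^0(\lgg^*)$ by means of
$e_{0*}\,e_{1*}^{-1}$. The spaces $Z \times_B \GR$ and $Z \times_B \lgg$
have the same sphere bundle $S$. An invertible $a \in M_N(\CI(S))$ thus has
two indices, $\ind_\GR(a)$ and $\ind_\lgg(a)$.

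\begin{lemma}\label{lemma.def}
We have $\ind_\GR(a) = \ind_\lgg(a)$ in $K^0(\lgg^*)$.
\end{lemma}

\begin{proof}
The sphere bundle of $Z \times_B \GR_{ad}$ is $S \times [0,1]$. Regard $a$
as a function on it that is independent of $t$, and let
$x \in K_0(C^*(\GR_{ad}))$ be its index. An operator with this symbol
restricts, at $t = 0$ and at $t = 1$, to operators with symbol $a$. By the
naturality of the boundary map, $e_{0*}x = \ind_\lgg(a)$ and
$e_{1*}x = \ind_\GR(a)$.
\end{proof}

\section{The abelian case: Two quantizations\label{S.Two}}

\noindent
{\bf Assumption.}\ {\em In this section $\GR = \lgg$ is a vector bundle.}
\vspace*{2mm}

The Fourier transform identifies $\cM$ with the module of continuous
sections $\lgg_b^* \ni \tau \mapsto u(\tau) \in L^2(Z_b)$ that vanish at
infinity. An operator $A \in \Psm mY$ becomes its {\em indicial family}
$\hat A(\tau)$. Up to a smooth kernel, $A$ has the form $p(z,D_z,D_t)$ in
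local coordinates $z$ on $Z_b$ and linear coordinates $t$ on $\lgg_b$. Then
$\hat A(\tau) = p(z,D_z,\tau)$. Taylor expansion in $\tau$ shows that
$\hat A$ is a smooth family of classical operators of order $m$ on the
manifolds $Z_b$, with
\begin{equation}\label{eq.indicial}
   \sigma_m(\hat A(\tau))(z,\xi) = \sigma_m(A)(z,\xi,0), \qquad |\xi| = 1.
\end{equation}

We shall use repeatedly the following consequence of Rellich's lemma.
\begin{itemize}
\item[$(*)$] {\em A smooth family of operators of order zero on the
manifolds $Z_b$ belongs to $\cK(\cM)$ if it has compact support in $\tau$
and its principal symbol vanishes.}
\end{itemize}
When $n = 0$, the condition on the symbol is empty and $(*)$ remains true.

We now define the second quantization. Choose a function $\chi \ge 0$ in
$\CIc(\lgg^*)$ that is supported in $\{|\tau| < 1\}$ and is positive on the
zero section. For $f \in \CI(S)$, put
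$$
   \tilde f(z,\xi,\tau) := f\big(z,\, \chi(\tau)\xi/|\xi|,\, \tau\big),
   \qquad \xi \ne 0.
$$
Outside the support of $\chi$, this function equals $f(z,0,\tau)$. Using a
cutoff in $\tau$, we can therefore choose a smooth family $P_f(\tau)$ of
operators of order zero on the manifolds $Z_b$ such that
\begin{enumerate}
\item the principal symbol of $P_f(\tau)$ is $\tilde f(\,\cdot\,,\cdot\,,\tau)$;
\item for $|\tau| \ge 1$, $P_f(\tau)$ is multiplication by $f(z,0,\tau)$.
\end{enumerate}
This family is uniformly bounded, so $P_f \in \cL(\cM)$. By $(*)$, the class
$[P_f]$ depends only on $f$, and $f \mapsto [P_f]$ is a unital
$*$-morphism. It extends to
$$
   \beta : C(S) \to \cQ.
$$

\begin{theorem}\label{thm.compare}
The morphisms $\alpha, \beta : C(S) \to \cQ$ are homotopic.
\end{theorem}

\begin{proof}
Embed the vector bundles $T^*_{vert}Z \to Z$ and $\lgg^* \to B$
isometrically in trivial bundles. This gives fiberwise linear functions
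$\xi_i$ and $\tau_j$ with $\sum \xi_i^2 = |\xi|^2$ and
$\sum \tau_j^2 = |\tau|^2$. Let $x_i$ and $y_j$ be their restrictions to
$S$. Together with $\CI(Z)$, these functions separate the points of $S$, so
they generate $C(S)$. Put $\rho := (\chi^2 + |\tau|^2)^{1/2}$, a smooth
positive function on $\lgg^*$.

{\em The ranges of $\alpha$ and $\beta$ commute.} We check that $\beta$
sends each generator into the commutant of the range of $\alpha$.
\begin{itemize}
\item For $g \in \CI(Z)$, both $\alpha(g)$ and $\beta(g)$ are the class of
multiplication by $g$. So $\beta(g) = \alpha(g)$ commutes with the range of
$\alpha$.
\item We may take for $P_{y_j}$ the scalar function $\tau_j/\rho$, which is
central in $\cL(\cM)$.
\item The family $P_{x_i}$ vanishes for $|\tau| \ge 1$. For every
$A \in \Psm 0Y$, the commutator of $\hat A$ and $P_{x_i}$ thus has compact
support and zero principal symbol. It is compact by $(*)$.
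\end{itemize}

It follows that the two ranges generate a commutative unital $C^*$-algebra
$C(\Sigma) \subset \cQ$. Hence there are continuous maps
$p_\alpha, p_\beta : \Sigma \to S$ such that $\alpha(f) = f \circ p_\alpha$
and $\beta(f) = f \circ p_\beta$. Since $\alpha = \beta$ on $C(Z)$, the unit
vectors $p_\alpha(\omega)$ and $p_\beta(\omega)$ lie in the same fiber of
$V \to Z$, for every $\omega \in \Sigma$. Their inner product is the
function
\begin{equation}\label{eq.inner}
   \langle p_\alpha, p_\beta \rangle =
   \sum_i \alpha(x_i)\beta(x_i) + \sum_j \alpha(y_j)\beta(y_j)
   \in C(\Sigma).
\end{equation}

{\em Both sums in \eqref{eq.inner} are nonnegative.} By \eqref{eq.indicial},
the first sum is represented by a compactly supported family with principal
symbol
$$
   \sum_i \frac{\xi_i}{|\xi|} \cdot \frac{\chi\,\xi_i}{\rho\,|\xi|}
   = \frac{\chi}{\rho}.
$$
By $(*)$, it is the class of the scalar function $\chi/\rho \ge 0$.

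For the second sum, choose $R \in \Psm{-1/2}Y$ with principal symbol $1$ on
$S$. Let $D_j \in \Psm 1Y$ be the differential operator along $\lgg$ with
$\hat D_j(\tau) = \tau_j$. Then $D_jR^*R$ has order zero and principal
symbol $y_j$, so $\alpha(y_j) = [\tau_j \hat R^* \hat R]$. The second sum is
therefore the class of the bounded family
$$
   \rho^{-1} |\tau|^2\, \hat R(\tau)^* \hat R(\tau) \ge 0.
$$

Thus $p_\alpha$ and $p_\beta$ are nowhere antipodal, and
$$
   p_s := \frac{(1-s)p_\alpha + s\,p_\beta}{|(1-s)p_\alpha + s\,p_\beta|}
   : \Sigma \to S, \qquad 0 \le s \le 1,
$$
is well defined. The morphisms $f \mapsto f \circ p_s$ form the required
homotopy.
\end{proof}

\section{The index formula\label{S.Formula}}

We first recall the Atiyah--Singer theorem for families
\cite[Theorem (5.1)]{AS4}. Let $W \to X$ be a smooth bundle of closed
$n$-manifolds over a compact base. Let $P$ be an elliptic family acting
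between two vector bundles on $W$, with symbol class
$[\sigma(P)] \in K^0(T^*_{vert}W)$. Then
\begin{equation}\label{eq.AS}
   Ch(\ind P) = (-1)^n\, \tilde\pi_*\big(Ch[\sigma(P)]\,
   \Td(T_{vert}W \otimes \CC)\big) \in H^*(X),
\end{equation}
where $\tilde\pi_*$ is integration along the fibers of $T^*_{vert}W \to X$,
oriented as in \cite{AS4}.

We use the same notation $\tilde\pi_*$ for integration along the fibers
$T^*Z_b$ of $V \to \lgg^*$. Let $\pa$ be the boundary map of the pair formed
by the unit ball bundle of $V$ and $S$, in $K$-theory or in cohomology. Our
signs are such that $Ch \circ \pa = \pa \circ Ch$ and such that
$\pa[a] \in K^0(V)$ is the class of the triple $(\CC^N,\CC^N,a)$. As in
\cite[Section 3]{N1}, put
$$
   \pi_* := \tilde\pi_* \circ \pa : H^*(S) \to H_c^{*+1}(V) \to
   H_c^{*+1-2n}(\lgg^*).
$$
Finally, let $\cT := \Td(T_{vert}Z \otimes \CC) \in H^*(Z)$.

\begin{theorem}\label{thm.main}
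Let $\GR \to B$ be a bundle of simply-connected solvable Lie groups acting
on $Y$ as in Section \ref{S.Ops}. If $A \in M_N(\Psm mY)$ is elliptic, then
\begin{equation}\label{eq.main}
   Ch(\ind_a(A)) = (-1)^n\, \pi_*\big(Ch[\sigma_m(A)]\,\cT\big)
   \in H_c^*(\lgg^*),
\end{equation}
where $n$ is the dimension of $Y_b/\GR_b$.
\end{theorem}

\begin{proof}
Let $a = \sigma_m(A)$, and let $P_a$ be the matrix of families obtained by
quantizing the entries of $a$ as in Section \ref{S.Two}. Lemma
\ref{lemma.def} and Theorem \ref{thm.compare} give
\begin{equation}\label{eq.K}
   \ind_a(A) = \ind_\lgg(a) = \delta\,\alpha_*[a] = \delta\,\beta_*[a]
   = \delta[P_a] \in K^0(\lgg^*).
\end{equation}
It remains to apply \eqref{eq.AS} to $P_a$, after compactifying the base.

Let $X \to B$ be the sphere bundle obtained by adding a point at infinity to
each fiber of $\lgg^*$, and let $W := Z \times_B X$. Denote by $j_!$ the
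extension by zero from the open subsets $\lgg^* \subset X$ and
$V \subset T^*_{vert}W$. Define a vector bundle $E \to W$ by gluing the
trivial bundles $\CC^N$ over $\{|\tau| < \infty\}$ and over
$\{1 < |\tau| \le \infty\}$ by means of the matrix $a(z,0,\tau)$. The family
$P_a$ on the first set and the identity on the second set fit together to
form an elliptic family $\overline P$ from $\CC^N$ to $E$, parametrized by
$X$. The parametrix $P_{a^{-1}}$ extends in the same way, and it is an exact
inverse for $|\tau| \ge 1$. Hence
$$
   \ind \overline P = j_!\,\delta[P_a].
$$

The symbol of $\overline P$ is continuous and invertible outside the compact
set $C := \{\xi = 0,\ |\tau| \le 1\} \subset V$, and it equals $\tilde a$ on
$V \smallsetminus C$. On $V \smallsetminus C$, the invertible matrices
$$
   a\big(z,\, (1-s)\xi + s\chi(\tau)\xi/|\xi|,\, \tau\big),
   \qquad 0 \le s \le 1,
$$
form a homotopy from $a$ to $\tilde a$. (The term containing $\chi$ is read
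as zero for $|\tau| > 1$.) Hence $[\sigma(\overline P)] = j_!\,\pa[a]$.

The Chern character and integration along the fibers commute with $j_!$. So
\eqref{eq.AS} and \eqref{eq.K} give
$$
   j_!\,Ch(\ind_a(A)) = (-1)^n j_!\,\tilde\pi_*\big(Ch(\pa[a])\,\cT\big)
   = (-1)^n j_!\,\pi_*\big(Ch[a]\,\cT\big).
$$
The section at infinity $X \smallsetminus \lgg^*$ is a retract of $X$, so
$j_! : H_c^*(\lgg^*) \to H^*(X)$ is injective. This proves \eqref{eq.main}.
\end{proof}

{\em Observations.} Equation \eqref{eq.K} is an identity in $K$-theory, so
it also determines the torsion part of the index.

In the statement of \cite[Theorem 5]{N1}, the exponent of $-1$ is described
as the fiber dimension of $S \to B$, and the Todd class is taken to be
$$
   \cT_Y := \Td\big((T_{vert}Y)/\GR \otimes \CC\big)
   = \cT \cdot \Td(\lgg \otimes \CC).
$$
Both appear to be slips. The proof given there applies
\cite[Theorem 2]{N1} to the bundle $Z \times_B \lgg^* \to \lgg^*$, and this
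produces $n = \dim Z_b$ and $\cT$, as in \eqref{eq.main}. For $\GR = B$, the
exponent $n = \dim Z_b$ is also the one required by \eqref{eq.AS}. In terms
of $\cT_Y$, formula \eqref{eq.main} is equivalent to
$$
   Ch(\ind_a(A))\,\Td(\lgg \otimes \CC)
   = (-1)^n\, \pi_*\big(Ch[\sigma_m(A)]\,\cT_Y\big).
$$

The factor $\Td(\lgg \otimes \CC)$ on the left cannot be omitted. Take
$B = \CC P^2$ and $Y = \GR = \lgg = L \oplus \CC$, where $L$ is the
hyperplane bundle, and put $h = c_1(L)$. Then $Z = B$, $\pi_* = \pa$, and
$\cT_Y = 1 - h^2/12$. Since $\lgg^*$ has a nowhere vanishing section, the
Thom class $\lambda \in K^0(\lgg^*)$ is of the form $\pa[a]$. An operator
with symbol $a$ is a Fourier multiplier, and its index is $\lambda$ by the
definition of $\pa$. On the other hand,
$\pi_*(Ch[a]\,\cT_Y) = (1 - h^2/12)\,Ch(\lambda)$. This is different from
$\pm Ch(\lambda)$, because $h^2\,Ch(\lambda) \ne 0$.

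\end{document}
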